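# Sharp Gradient Estimates for the $p$-Laplacian in Perforated Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the best constants in the $W^{1,q}$ estimates for the $p$-Laplace equation with the Dirichlet condition in a bounded $C^1$ domain with holes of size $\varepsilon\eta$ and spacing $\varepsilon$. The result covers all $1<p<q<\infty$ and all dimensions $d\ge2$. Neither the upper nor the lower bounds require periodicity. The proof of the upper bounds has two steps. We first estimate the flux of the solution into each hole. We then show that the solution satisfies an equation in the domain without holes, with data controlled by these fluxes, and apply a real-variable argument. The same proof gives a uniform large-scale estimate with no smoothness assumption on the holes.

*MR (2020) Subject Classification*: 35J92; 35B27; 35B65.

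## 1 Introduction

This paper concerns the Dirichlet problem
$$
\left\{\begin{aligned}-\operatorname{div}a(\nabla u)&=F-\operatorname{div}a(f)&&\text{in }\Omega_{\varepsilon,\eta},\\ u&=0&&\text{on }\partial\Omega_{\varepsilon,\eta},\end{aligned}\right.\tag{1.1}
$$
where $a(\xi)=|\xi|^{p-2}\xi$, $1<p<\infty$, and $\Omega_{\varepsilon,\eta}$ is a bounded domain with many small holes. Fix $q>p$. For $f\in L^q$ and $F\in L^{q/(p-1)}$ there is a unique solution $u\in W_0^{1,p}(\Omega_{\varepsilon,\eta})$, and $\nabla u\in L^q$ if the boundary is $C^1$. Let $A_q$ and $B_q$ be the best constants in
$$
\|\nabla u\|_q\le A_q\|f\|_q\quad(F=0),\qquad \|\nabla u\|_q\le B_q\|F\|_{q/(p-1)}^{1/(p-1)}\quad(f=0).\tag{1.2}
$$
Our aim is to find how they depend on the size and the spacing of the holes.

Let $\Omega$ be a bounded $C^1$ domain in $\mathbb R^d$, $d\ge2$. Let $0<\varepsilon\le1$, $0<\eta\le1/4$ and $r=\varepsilon\eta$. We are given points $y_j$ such that the balls $U_j=B(y_j,\varepsilon)$ are disjoint and contained in $\Omega$, while the balls $B(y_j,\kappa\varepsilon)$ cover $\Omega$ for a fixed $\kappa\ge 1$. Set
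$$
\Omega_{\varepsilon,\eta}=\Omega\setminus\bigcup_jT_j,\qquad T_j=y_j+rY_j,\tag{1.3}
$$
where each $Y_j$ is compact and $B(0,c_0)\subset Y_j\subset\overline{B(0,1)}$. We call the holes *regular* if the $Y_j$ are closures of open sets with uniformly $C^1$ boundaries.

For $1<t<\infty$, let
$$
\sigma_t=\begin{cases}\varepsilon\eta^{1-\frac dt}&\text{if }t<d,\\ \varepsilon|\ln\eta|^{1-\frac1d}&\text{if }t=d,\\ \varepsilon&\text{if }t>d,\end{cases}\qquad\quad \sigma=\sigma_p,\qquad\bar\sigma=\min(\sigma,1).\tag{1.4}
$$
The $p$-capacity of $T_j$ in $U_j$ is of order $\varepsilon^d\sigma^{-p}$. The constants implicit in $\lesssim$ and $\approx$ depend only on $d,p,q,\Omega,\kappa,c_0$ and, for regular holes, on the $C^1$ character of the $Y_j$. The first theorem deals with $p<d$ and the second with $p\ge d$.

**Theorem 1.1.** *Let $1<p<d$ and $p<q<\infty$, and let the holes be regular. If $\sigma\le1$, then*
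$$
A_q\approx\eta^{-d(\frac1p-\frac1q)}.
$$
*If $\sigma\ge1$, then*
$$
A_q\approx\begin{cases}1+\varepsilon^{-1}\eta^{\frac dq-1}&\text{if }q<d,\\ \varepsilon^{-1}+|\ln\eta|^{1-\frac1d}&\text{if }q=d,\\ \varepsilon^{-1}\eta^{\frac dq-1}&\text{if }q>d.\end{cases}
$$

**Theorem 1.2.** *Let $d\le p<q<\infty$, and let the holes be regular. If $p=d$, then*
$$
A_q\approx\bar\sigma\,\varepsilon^{-1}\eta^{\frac dq-1}|\ln\eta|^{-1}.
$$
*If $p>d$ and $q_*=\frac{d(p-1)}{d-1}$, then*
$$
A_q\approx\begin{cases}1&\text{if }q<q_*,\\ |\ln\eta|^{\frac1q}&\text{if }q=q_*,\\ \eta^{\frac dq-\frac{d-1}{p-1}}&\text{if }q>q_*.\end{cases}
$$

**Theorem 1.3.** *Let $1<p<q<\infty$, and let the holes be regular. Then $B_q\approx\bar\sigma^{\frac1{p-1}}A_q$ if $q\ne d$, and $B_q\approx\bar\sigma^{\frac p{p-1}}\varepsilon^{-1}$ if $q=d$.*

These bounds are two-sided for every admissible arrangement of holes. The upper bounds also hold when $f$ and $F$ are both present (Theorem 2.5), which is not automatic for a nonlinear equation. We do not treat $q=\infty$, nor $q<p$, where the estimate is not known in general even without holes.

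For Laplace's equation, $p=2$, the problem has been studied in detail. Masmoudi [12] treated fixed $\eta$, and Lu [11] a single small hole. Shen [15] obtained nearly sharp bounds as $\eta\to0$, and Shen and Wallace [16] obtained sharp bounds in the periodically perforated space. The closest work is that of Righi and Shen [13]. For $p=2$ they proved the upper bounds of Theorems 1.1 and 1.2 in bounded, non-periodically perforated domains. They proved matching lower bounds for periodic holes, leaving open the case $q=d\ge3$ and several cases for $B_q$. Our theorems include these cases.

For $p\ne2$, the limit of the solutions as $\varepsilon\to0$ is known [4]; see [3] for the linear case. The $W^{1,q}$ theory in a fixed domain goes back to [7, 6]; see [10, 1] for boundary estimates. Kilpeläinen and Koskela [8] obtained estimates for $q$ close to $p$ under a capacity density condition, which degenerates as $\eta\to0$ when $p\le d$. We know of no earlier determination of $A_q$ or $B_q$ for any $p\neq2$.

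The linear proofs use superposition and expansions of exterior harmonic functions, and neither is available here. We instead attach one number to each hole, the flux of the solution into it. The zero extension of $u$ solves an equation in all of $\Omega$, whose data consist of these fluxes and a remainder supported near the holes. The main observation is that the remainder can be absorbed. Apart from the effect of the flux and of the data, the mean energy near a hole is bounded by the mean energy on any much larger concentric ball.

The argument also gives an estimate for the averages
$$
S_Rg(x)=\Big(\frac1{|B(x,R)|}\int_{B(x,R)}|g|^p\Big)^{1/p},\qquad S_0g=|g|.
$$

**Theorem 1.4.** *Let $1<p<q<\infty$, and let $u$ be the solution of (1.1), extended by zero. The holes need not be regular. Then*
$$
\|S_\varepsilon\nabla u\|_{L^q(\mathbb R^d)}\lesssim\|f\|_q+\bar\sigma^{\frac1{p-1}}\|F\|_{q/(p-1)}^{\frac1{p-1}}.
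$$

For $p=2$ and regular holes, this is the large-scale estimate of [13].

Section 2 reduces the upper bounds to two theorems about the fluxes. The first is proved in Section 3. The second is proved in Section 6, after a local estimate in Section 4 and the derivation of the equation in $\Omega$ in Section 5. The lower bounds are given in Section 7.

## 2 Reduction to the flux estimates

Write $D=\Omega_{\varepsilon,\eta}$, and extend $u,f,F$ by zero outside $D$. For a ball $B$, let $(g)_B$ be the mean of $g$ over $B$, and let $\langle g\rangle_{t,B}=((|g|^t)_B)^{1/t}$. We measure $F$ through
$$
k=(\bar\sigma|F|)^{\frac1{p-1}}.
$$
For $t\ge p$, define
$$
I_t=\int_\eta^1\tau^{d-1-\frac{(d-1)t}{p-1}}\,d\tau,\qquad\Theta_t=(\varepsilon\sigma^{-p})^{\frac1{p-1}}I_t^{1/t}.
$$
A computation gives
$$
\Theta_q\approx\begin{cases}\varepsilon^{-1}\eta^{\frac dq-1}&\text{if }p<d,\\ \varepsilon^{-1}\eta^{\frac dq-1}|\ln\eta|^{-1}&\text{if }p=d,\\ \varepsilon^{-1}I_q^{1/q}&\text{if }p>d.\end{cases}\tag{2.1}
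$$
We also have
$$
\sigma^{-1}\approx\Theta_p\lesssim\Theta_q,\qquad\sigma_q\Theta_q\gtrsim1,\qquad\varepsilon\le\sigma_t\lesssim\sigma_s\quad(s<t).\tag{2.2}
$$
Moreover, $\sigma_q\Theta_q\approx1$ if $q<d$, and $\sigma_q\le\bar\sigma$ if $q>d$. By (2.1), Theorems 1.1–1.3 are equivalent to
$$
A_q\approx(\bar\sigma+\sigma_q)\Theta_q,\qquad B_q\approx\bar\sigma^{\frac1{p-1}}(1+\bar\sigma\Theta_q).\tag{2.3}
$$

Two elementary facts will be used several times. The first concerns $\mathcal E(\xi,\zeta)=(a(\xi)-a(\zeta))\cdot(\xi-\zeta)$. Since $\mathcal E(\xi,\zeta)\approx(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$,
$$
|\xi-\zeta|^p\le\delta|\xi|^p+C_\delta\,\mathcal E(\xi,\zeta)\qquad\text{for every }\delta\in(0,1).\tag{2.4}
$$
The second compares means. For $0<\rho<\rho'$, let
$$
Z(x)=\frac{x-y}d\Big(\frac1{|B(0,\rho')|}-\frac1{|B(0,\max(\rho,|x-y|))|}\Big)
$$
in $B(y,\rho')$, and let $Z=0$ elsewhere. Integration by parts gives
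$$
(v)_{B(y,\rho)}-(v)_{B(y,\rho')}=\int Z\cdot\nabla v,\qquad|Z(x)|\le C(\rho+|x-y|)^{1-d}.\tag{2.5}
$$
With $t'=t/(t-1)$, the kernel here satisfies
$$
\big\|(r+|x|)^{1-d}\big\|_{L^{t'}(B(0,\kappa\varepsilon))}\le C_t\,\varepsilon^{-d/t}\sigma_t.\tag{2.6}
$$

**Lemma 2.1.** *Let $v\in W_0^{1,p}(D)$ and $B=B(y_j,\rho')$, where $\varepsilon/2\le\rho'\le\kappa\varepsilon$. Then $\|v\|_{L^p(B)}\lesssim\sigma\|\nabla v\|_{L^p(B)}$. Moreover, $\|v\|_p\lesssim\bar\sigma\|\nabla v\|_p$.*

*Proof.* Since $v=0$ on $B(y_j,c_0r)$, (2.5) and (2.6) give $|(v)_B|\lesssim\sigma\langle\nabla v\rangle_{p,B}$. The first claim follows from Poincaré's inequality and $\varepsilon\le\sigma$. Summing over $j$ with $\rho'=\kappa\varepsilon$ gives $\|v\|_p\lesssim\sigma\|\nabla v\|_p$. Poincaré's inequality in $\Omega$ gives $\|v\|_p\lesssim\|\nabla v\|_p$. ∎

For $p=2$, the next estimate is due to Shen [15].

**Lemma 2.2.** *We have $\|u\|_q\lesssim\bar\sigma(\|f\|_q+\|k\|_q)$.*

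*Proof.* Let $\beta=q-p$, $u_n=\min(|u|,n)$, $w=uu_n^{\beta/p}$ and $X=\int u_n^\beta|\nabla u|^p$. Lemma 2.1 gives $\|w\|_p\lesssim\bar\sigma X^{1/p}$. Testing (1.1) with $uu_n^\beta$, we obtain
$$
X\lesssim\int u_n^\beta|f|^{p-1}|\nabla u|+\bar\sigma^{-1}\int k^{p-1}u_n^{\beta/p'}|w|\lesssim X^{1/p}\Big(\int u_n^\beta(|f|+k)^p\Big)^{1/p'}.
$$
Hence
$$
\|u_n\|_q^q\le\|w\|_p^p\lesssim\bar\sigma^p\|u_n\|_q^\beta(\|f\|_q+\|k\|_q)^p.
$$
Divide by $\|u_n\|_q^\beta$ and let $n\to\infty$. ∎

Near each hole we write $F$ as a divergence. Let $\Psi_j$ be the gradient of the Newtonian potential of $F1_{2U_j}$, so that $-\operatorname{div}\Psi_j=F$ in $2U_j$. Define $f_j$ by $a(f_j)=a(f)+\Psi_j$, and put $J_j=a(\nabla u)-a(f_j)$. Then
$$
\int J_j\cdot\nabla\varphi=0\qquad\text{for }\varphi\in W_0^{1,p}(D\cap2U_j).\tag{2.7}
$$
Fix $q_1>q$ with $(p-1)(\frac1q-\frac1{q_1})<\frac1d$, and let $k_j=|\Psi_j|^{1/(p-1)}$. Young's convolution inequality and $\varepsilon\le\bar\sigma$ give
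$$
|f_j|\lesssim|f|+k_j,\qquad\langle k_j\rangle_{q_1,2U_j}\lesssim\langle k\rangle_{q,2U_j}.\tag{2.8}
$$

The *flux* at $T_j$ is
$$
\Phi_j=\int J_j\cdot\nabla\chi,
$$
where $\chi$ is any Lipschitz function equal to $1$ on $\overline{B(y_j,r)}$ and to $0$ outside $U_j$. By (2.7), it does not depend on $\chi$. We normalize it by defining $m_j\ge0$ and $\mathfrak m$ through
$$
|\Phi_j|=\varepsilon^d\sigma^{-p}m_j^{p-1},\qquad\mathfrak m=\Big(\sum_j\varepsilon^dm_j^q\Big)^{1/q}.
$$
Integrating in polar coordinates, we find for $t\ge p$ that
$$
\int_{U_j}\big(|\Phi_j|(r+|x-y_j|)^{1-d}\big)^{\frac t{p-1}}dx\approx\varepsilon^d(m_j\Theta_t)^t.\tag{2.9}
$$

**Theorem 2.3.** *We have $\mathfrak m\lesssim(\bar\sigma+\sigma_q)\|f\|_q+(\bar\sigma+\sigma_{q_1})\|k\|_q$.*

**Theorem 2.4.** *We have*
$$
\|S_\varepsilon\nabla u\|_q\lesssim\|f\|_q+\|k\|_q+\Theta_p\,\mathfrak m.\tag{2.10}
$$
*If the holes are regular, then also*
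$$
\|\nabla u\|_q\lesssim\|f\|_q+\|k\|_q+\Theta_q\,\mathfrak m.\tag{2.11}
$$

We now deduce the upper bounds from these two theorems.

*Proof of Theorem 1.4.* By (2.2), $\Theta_p(\bar\sigma+\sigma_q+\sigma_{q_1})\lesssim1$. Combine Theorem 2.3 with (2.10). ∎

**Theorem 2.5.** *If the holes are regular, then*
$$
\|\nabla u\|_q\lesssim(\bar\sigma+\sigma_q)\Theta_q\|f\|_q+(1+\bar\sigma\Theta_q)\|k\|_q.
$$
*In particular, the upper bounds in (2.3) hold.*

*Proof.* Combine Theorem 2.3 with (2.11), and use $\sigma_q\Theta_q\gtrsim1$. It remains to check that $\sigma_{q_1}\Theta_q\lesssim1+\bar\sigma\Theta_q$. If $q_1>d$, then $\sigma_{q_1}\le\bar\sigma$. Otherwise $q<d$, and $\sigma_{q_1}\Theta_q\lesssim\sigma_q\Theta_q\approx1$. ∎

## 3 Estimates of the fluxes

In this section we prove Theorem 2.3. Fix $j$ and write $y=y_j$. Let $\zeta\ge0$ be Lipschitz and vanish outside $2U_j$, and let $w=(\pm u-l)_+$ with $l\ge0$. Testing (2.7) with $w\zeta^p$ gives the Caccioppoli inequality
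$$
\int|\nabla w|^p\zeta^p\lesssim\int w^p|\nabla\zeta|^p+\int|f_j|^p\zeta^p.\tag{3.1}
$$
Taking $l=0$ and both signs, we see that it also holds with $w=|u|$.

Put $\rho_i=2^{-i}\varepsilon$, $B^i=B(y,\rho_i)$, and
$$
P(h)=\sum_{i\ge 0,\ \rho_i\ge r}\rho_i\langle h\rangle_{p,B^i},\qquad M=\sup_{r\le\rho\le\varepsilon}\langle u\rangle_{p,B(y,\rho)}.
$$
The next proof uses the iteration of Kilpeläinen and Malý [9].

**Lemma 3.1.** *We have $M\lesssim\langle u\rangle_{p,U_j}+P(f_j)$.*

*Proof.* It suffices to treat $u_+$. For $N\ge1$ to be chosen, define
$$
l_0=0,\qquad b_i=\langle(u-l_i)_+\rangle_{p,B^i},\qquad l_{i+1}=l_i+Nb_i.
$$
By Chebyshev's inequality, $|B^i\cap\{u>l_{i+1}\}|\le N^{-p}|B^i|$. By Sobolev's inequality and (3.1),
$$
\langle(u-l_i)_+\rangle_{\frac{pd}{d-1},B^{i+1}}\lesssim b_i+\rho_i\langle f_j\rangle_{p,B^i}.
$$
Hölder's inequality therefore gives
$$
b_{i+1}\le CN^{-1/d}\big(b_i+\rho_i\langle f_j\rangle_{p,B^i}\big).
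$$
Choose $N$ so that $CN^{-1/d}\le\frac12$. If $\rho_n\ge r$, summation yields $\sum_{i\le n}b_i\le2b_0+P(f_j)$. Consequently,
$$
\langle u_+\rangle_{p,B^n}\le l_n+b_n\le N\big(2b_0+P(f_j)\big).
$$
Every $\rho\in[r,\varepsilon]$ satisfies $\rho\le\rho_n<2\rho$ for some such $n$, which proves the lemma. ∎

We next choose a cutoff function of nearly minimal energy. Let
$$
\rho_*=2r\ \ \text{if }p<d,\qquad\rho_*=\varepsilon\sqrt\eta\ \ \text{if }p=d,\qquad\rho_*=\varepsilon/2\ \ \text{if }p>d.
$$
In all cases $2r\le\rho_*\le\varepsilon/2$. Let $\zeta_j=1$ on $B(y,r)$ and $\zeta_j=0$ outside $B(y,\rho_*)$. In between, let $\zeta_j$ be affine in $|x-y|$ if $p\ne d$, and affine in $\ln|x-y|$ if $p=d$. Then
$$
\int|\nabla\zeta_j|^p\lesssim\varepsilon^d\sigma^{-p},\qquad\int|u|^p|\nabla\zeta_j|^p\lesssim M^p\varepsilon^d\sigma^{-p}.\tag{3.2}
$$
For $p=d$, the second bound follows by summing over the $O(|\ln\eta|)$ dyadic annuli.

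**Lemma 3.2.** *We have*
$$
m_j\lesssim\langle u\rangle_{p,U_j}+\sigma_q\langle f\rangle_{q,U_j}+\sigma_{q_1}\langle k\rangle_{q,2U_j}.
$$

*Proof.* Compute $\Phi_j$ with $\chi=\zeta_j^p$. By Hölder's inequality and (3.1),
$$
|\Phi_j|\lesssim\|\nabla\zeta_j\|_p\Big(\int|u|^p|\nabla\zeta_j|^p+\int_{B(y,\rho_*)}|f_j|^p\Big)^{1/p'}.
$$
With (3.2) and Lemma 3.1, this gives
$$
m_j\lesssim\langle u\rangle_{p,U_j}+P(f_j)+P_*(f_j),\qquad P_*(h)=\Big(\sigma^p\varepsilon^{-d}\int_{B(y,\rho_*)}|h|^p\Big)^{1/p}.
$$
Both $P$ and $P_*$ are subadditive. In view of (2.8), it is enough to show that
$$
P(h)+P_*(h)\le C_t\,\sigma_t\langle h\rangle_{t,U_j}\qquad\text{for every }t>p.\tag{3.3}
$$

Let $\mathcal M$ be the uncentered maximal operator, and put $h^*=(\mathcal M(|h|^p1_{U_j}))^{1/p}$. Since $\langle h\rangle_{p,B^i}\le h^*$ on $B^i\setminus B^{i+1}$,
$$
P(h)\lesssim\int_{U_j}h^*(x)(r+|x-y|)^{1-d}\,dx\le C_t\,\sigma_t\langle h\rangle_{t,U_j}.
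$$
Here we used (2.6) and the maximal theorem in $L^{t/p}$.

If $p\ne d$, then $P_*(h)$ is bounded by a constant times one term of $P(h)$. If $p=d$, Hölder's inequality gives
$$
P_*(h)\lesssim|\ln\eta|^{1-\frac1d}\,\eta^{\frac12(1-\frac dt)}\,\varepsilon\langle h\rangle_{t,U_j}\le C_t\,\sigma_t\langle h\rangle_{t,U_j}.
$$
This proves (3.3). ∎

*Proof of Theorem 2.3.* Raise the estimate of Lemma 3.2 to the power $q$, multiply by $\varepsilon^d$, and sum over $j$. The balls $2U_j$ have bounded overlap, and $\|u\|_q$ is bounded by Lemma 2.2. ∎

## 4 The energy near a hole

In this section we show that the energy near a hole is small, apart from the contributions of the flux and the data. We use the following known local estimates. See [7, 6] for (4.1) in the interior, [10, 1] for (4.1) at the boundary, and [5] for (4.2).

**Theorem 4.1.** *Let $G$ be an open set with uniformly $C^1$ boundary, and let $B$ be a ball of radius at most $2$. Let $v\in W^{1,p}(2B)$ satisfy $\zeta v\in W_0^{1,p}(G)$ for all $\zeta\in C_0^\infty(2B)$. Suppose that $\operatorname{div}a(\nabla v)=\operatorname{div}a(h)$ in $G\cap2B$, where $h\in L^t(2B)$ and $p<t<\infty$. Then*
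$$
\langle\nabla v\rangle_{t,B}\le C\big(\langle\nabla v\rangle_{p,2B}+\langle h\rangle_{t,2B}\big),\tag{4.1}
$$
*where $C$ depends on $d,p,t$ and the $C^1$ character of $G$. If $v$ is $p$-harmonic in a ball $2B$ of any radius, then*
$$
\sup_B|\nabla v|\le C(d,p)\langle\nabla v\rangle_{p,2B}.\tag{4.2}
$$

Fix $\chi_j\in C_0^\infty(B(y_j,2r))$ with $\chi_j=1$ on $B(y_j,3r/2)$, $0\le\chi_j\le1$ and $|\nabla\chi_j|\lesssim1/r$.

**Lemma 4.2.** *Let $8\le\Lambda\le1/\eta$ and $B=B(y_j,\Lambda r)$. Then*
$$
\langle\nabla u\rangle_{p,B(y_j,4r)}\le C\langle\nabla u\rangle_{p,B}+C_\Lambda\Big(\langle f_j\rangle_{p,B}+(r^{1-d}|\Phi_j|)^{\frac1{p-1}}\Big),
$$
*where $C$ does not depend on $\Lambda$.*

*Proof.* Write $y=y_j$, $e=\langle\nabla u\rangle_{p,B(y,4r)}$ and $E=\langle\nabla u\rangle_{p,B}$. Let $v$ be $p$-harmonic in the whole ball $B$, with $v-u\in W_0^{1,p}(B)$. By minimality and (4.2),
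$$
\langle\nabla v\rangle_{p,B}\le E,\qquad\sup_{B(y,4r)}|\nabla v|\le CE.
$$
Since $u=0$ on $B(y,c_0r)$, Poincaré's inequality for $v-u$ gives
$$
|v(y)|\le(|v-u|)_{B(y,c_0r)}+CrE\le C_\Lambda rE.
$$

Both $(1-\chi_j)(u-v)$ and $\chi_ju$ are admissible in (2.7). Therefore
$$
\int_BJ_j\cdot\nabla(u-v)=-\int J_j\cdot\nabla(\chi_jv)=-\Phi_jv(y)-\int J_j\cdot\nabla\big(\chi_j(v-v(y))\big).
$$
The last gradient is supported in $B(y,2r)$ and bounded by $CE$. Since $v$ is $p$-harmonic, it follows that
$$
\begin{aligned}
\int_B\mathcal E(\nabla v,\nabla u)&=\int_BJ_j\cdot\nabla(u-v)+\int_Ba(f_j)\cdot\nabla(u-v)\\
&\le Cr^dEe^{p-1}+C_\Lambda r^dE\big(r^{1-d}|\Phi_j|+\langle f_j\rangle_{p,B}^{p-1}\big).
\end{aligned}
$$
By (2.4), $|\nabla u|^p\le C|\nabla v|^p+C\mathcal E(\nabla v,\nabla u)$. Averaging over $B(y,4r)$, we obtain
$$
e^p\le CE^p+CEe^{p-1}+C_\Lambda E\big(r^{1-d}|\Phi_j|+\langle f_j\rangle_{p,B}^{p-1}\big).
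$$
Young's inequality completes the proof. ∎

Put $H_j=|f_j|+|u|/\bar\sigma$. By (2.8) and Lemma 2.2,
$$
\sum_j\varepsilon^d\langle H_j\rangle_{q,2U_j}^q\lesssim(\|f\|_q+\|k\|_q)^q.\tag{4.3}
$$

**Lemma 4.3.** *Let $t=p$, or let $t=q$ and the holes be regular. Then $\nabla u\in L^t(B(y_j,2r))$, and for every $\delta\in(0,1)$,*
$$
\int_{B(y_j,2r)}|\nabla u|^t\le\delta\int_{U_j}|\nabla u|^t+C_\delta\,\varepsilon^d\big(m_j\Theta_t+\langle H_j\rangle_{t,2U_j}\big)^t.
$$

*Proof.* With $e$ as in the preceding proof,
$$
\int_{B(y_j,2r)}|\nabla u|^t\lesssim r^de^t+\int_{U_j}|f_j|^t.
$$
This is trivial for $t=p$. For $t=q$, it is (4.1) after a dilation by $1/r$.

Let $\Lambda\ge8$. If $\Lambda\le1/\eta$, then Lemma 4.2, Hölder's inequality and (2.9) give
$$
r^de^t\le C\Lambda^{-d}\int_{U_j}|\nabla u|^t+C_\Lambda\int_{U_j}|f_j|^t+C_\Lambda\varepsilon^d(m_j\Theta_t)^t.
$$
If $\Lambda>1/\eta$, then $r$, $\varepsilon$ and $\bar\sigma$ are comparable, with constants depending on $\Lambda$. In that case (3.1) gives $e\le C_\Lambda\langle H_j\rangle_{p,2U_j}$. The lemma follows by taking $\Lambda$ large in terms of $\delta$. ∎

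## 5 An intermediate problem

In this section we show that $u$ solves an equation in the unperforated domain, of the form
$$
\int a(\nabla u)\cdot\nabla\varphi=\int\Xi\cdot\nabla\varphi+\int g\varphi\qquad\text{for all }\varphi\in W_0^{1,p}(\Omega).\tag{5.1}
$$
Here $\Xi,g\in L^{p'}(\Omega)$ are extended by zero. We measure the size of the data by
$$
h=|\Xi|^{\frac1{p-1}}+(\bar\sigma|g|)^{\frac1{p-1}}+|u|/\bar\sigma.\tag{5.2}
$$

**Lemma 5.1.** *Let $t$ be as in Lemma 4.3. Then (5.1) holds with data for which*
$$
h\lesssim|f|+k+|u|/\bar\sigma+\sum_jh_j.
$$
*Here $h_j\in L^t$ vanishes outside $U_j$, and for every $\delta\in(0,1)$,*
$$
\langle h_j\rangle_{t,U_j}\le\delta\langle\nabla u\rangle_{t,U_j}+C_\delta\big(m_j\Theta_t+\langle H_j\rangle_{q,2U_j}\big).\tag{5.3}
$$

*Proof.* Let $\varphi\in C_0^\infty(\Omega)$ and $\varphi_j=(\varphi)_{B(y_j,2r)}$. The function $(1-\sum_j\chi_j)\varphi$ is a test function for (1.1). Hence
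$$
\begin{aligned}
\int\big(a(\nabla u)-a(f)\big)\cdot\nabla\varphi-\int F\varphi&=\sum_j\int J_j\cdot\nabla(\chi_j\varphi)\\
&=\sum_j\Phi_j\varphi_j+\sum_j\int J_j\cdot\nabla\big(\chi_j(\varphi-\varphi_j)\big).
\end{aligned}
$$
By (2.5), $\varphi_j=(\varphi)_{U_j}+\int Z_j\cdot\nabla\varphi$, where $|Z_j|\lesssim(r+|x-y_j|)^{1-d}1_{U_j}$.

Let $s$ be the exponent conjugate to $t/(p-1)$. By Poincaré's inequality, the $j$-th term of the last sum is at most
$$
C\|J_j\|_{L^{s'}(B(y_j,2r))}\|\nabla\varphi\|_{L^s(B(y_j,2r))}
$$
in absolute value. By the Hahn–Banach theorem, this term equals $\int G_j\cdot\nabla\varphi$ for a field $G_j$ supported in $B(y_j,2r)$, with
$$
\int|G_j|^{\frac t{p-1}}\lesssim\int_{B(y_j,2r)}\big(|\nabla u|^t+|f_j|^t\big).\tag{5.4}
$$
Thus (5.1) holds for smooth $\varphi$, and by density for all $\varphi$, with
$$
\Xi=a(f)+\sum_j(\Phi_jZ_j+G_j),\qquad g=F+\sum_j\frac{\Phi_j}{|U_j|}1_{U_j}.
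$$

Take
$$
h_j=|\Phi_jZ_j|^{\frac1{p-1}}+|G_j|^{\frac1{p-1}}+\big(\bar\sigma\varepsilon^{-d}|\Phi_j|\big)^{\frac1{p-1}}1_{U_j}.
$$
The first term is estimated by (2.9), and the second by (5.4) and Lemma 4.3. The third is at most $m_j/\sigma\lesssim m_j\Theta_t$. This proves (5.3). ∎

## 6 Large-scale $W^{1,q}$ estimates

In this section we prove Theorem 2.4. We use the real-variable method of Caffarelli and Peral [2] and Shen [14], applied to averages of the gradient as in [13]. For completeness, we prove the version that we need.

**Lemma 6.1.** *Let $1<\alpha<\beta<\infty$, and let $X,W\ge0$ belong to $L^1(\mathbb R^d)$. Suppose that for each ball $B$ there is a function $X_B\ge0$ such that*
$$
\langle X_B\rangle_{\beta,B}\le N(X)_{5B},\qquad\big((X-X_B)_+\big)_B\le\delta(X)_{5B}+C_\delta(W)_{5B}
$$
*for all $\delta\in(0,1)$. Then $\|X\|_\alpha\le C\|W\|_\alpha$, where $C$ depends only on $d,\alpha,\beta,N$ and the constants $C_\delta$.*

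*Proof.* Let $Q$ be a Whitney cube of $\{\mathcal MX>\lambda\}$. Choose a ball $B$ with $|B|\le C|Q|$ such that $\frac12B$ contains both $Q$ and a point where $\mathcal MX\le\lambda$. Then $(X)_{5B}\le\lambda$. Moreover, for $K\ge K_0(d)$ and $x\in Q$, the inequality $\mathcal MX(x)>K\lambda$ implies $\mathcal M(X1_B)(x)>K\lambda$.

Suppose that $Q$ contains a point where $\mathcal MW\le\gamma\lambda$. Then $(W)_{5B}\le\gamma\lambda$, and the weak type $(1,1)$ and $(\beta,\beta)$ inequalities give
$$
|Q\cap\{\mathcal MX>K\lambda\}|\le C\Big(\frac{\delta+C_\delta\gamma}K+\frac{N^\beta}{K^\beta}\Big)|Q|.
$$
Choose $K$, then $\delta$, then $\gamma$, so that the right side is at most $\frac12K^{-\alpha}|Q|$. Summing over $Q$, we obtain
$$
|\{\mathcal MX>K\lambda\}|\le\tfrac12K^{-\alpha}|\{\mathcal MX>\lambda\}|+|\{\mathcal MW>\gamma\lambda\}|.
$$
Multiply by $\lambda^{\alpha-1}$ and integrate over $(0,n)$. The first term on the right has a finite integral, because $X\in L^1$ and $\alpha>1$, so it can be absorbed. Letting $n\to\infty$ gives $\|\mathcal MX\|_\alpha\le C\|\mathcal MW\|_\alpha$. ∎

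**Theorem 6.2.** *Let $u\in W_0^{1,p}(\Omega)$ satisfy (5.1), and define $h$ by (5.2). Then, uniformly in $R\ge0$,*
$$
\|S_R\nabla u\|_q\lesssim\|S_Rh\|_q.
$$

*Proof.* We first show that for each ball $B$ of radius $\rho$ there is a function $v$ such that, for all $\delta\in(0,1)$,
$$
\langle\nabla v\rangle_{2q,2B}\lesssim\langle\nabla u\rangle_{p,4B},\qquad\langle\nabla u-\nabla v\rangle_{p,2B}\le\delta\langle\nabla u\rangle_{p,4B}+C_\delta\langle h\rangle_{p,4B}.\tag{6.1}
$$

If $4\rho>\bar\sigma$, take $v=0$. Test (5.1) with $u\zeta^p$, where $\zeta$ is a cutoff between $2B$ and $4B$. Since $|\nabla\zeta|\lesssim1/\bar\sigma$ and $|gu|\le h^p$, we get $\langle\nabla u\rangle_{p,2B}\lesssim\langle h\rangle_{p,4B}$.

If $4\rho\le\bar\sigma$, let $v$ be $p$-harmonic in $\Omega\cap4B$ with $v-u\in W_0^{1,p}(\Omega\cap4B)$. The first bound in (6.1) follows from (4.1) and minimality. Testing (5.1) with $u-v$ and using Poincaré's inequality, we obtain
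$$
\int_{4B}\mathcal E(\nabla u,\nabla v)\lesssim\|h\|_{L^p(4B)}^{p-1}\|\nabla u\|_{L^p(4B)}.
$$
The second bound follows from (2.4) and Young's inequality.

We now apply Lemma 6.1 with
$$
X=(S_R\nabla u)^p,\qquad W=(S_Rh)^p,\qquad\alpha=q/p,\qquad\beta=2q/p.
$$

If $\rho\ge R$, take $X_B=2^p(S_R(1_{2B}\nabla v))^p$. By Fubini's theorem, $\int_{4B}|w|^p\le\int_{5B}(S_Rw)^p$ for every $w$. The hypotheses of the lemma thus follow from (6.1).

If $\rho<R$, take $X_B=X$. For $x\in B$ and $z\in B(x,R)$, we have $|B(x,\rho)\cap B(z,R)|\gtrsim\rho^d$. Hence $X(x)\lesssim(X)_{2B}$ for $x\in B$, and the hypotheses hold again. ∎

*Proof of Theorem 2.4.* Suppose first that the holes are regular. Apply Lemma 5.1 with $t=q$ and Theorem 6.2 with $R=0$. Since $h\in L^q$, we have $\nabla u\in L^q$. Lemma 2.2, (5.3) and (4.3) give
$$
\|\nabla u\|_q\le C\delta\|\nabla u\|_q+C_\delta\big(\|f\|_q+\|k\|_q+\Theta_q\mathfrak m\big).
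$$
Taking $\delta$ small proves (2.11).

For general holes, apply Lemma 5.1 with $t=p$ and Theorem 6.2 with $R=\varepsilon$. We have $\|S_\varepsilon w\|_q\le\|w\|_q$ for every $w$. A ball of radius $\varepsilon$ meets a bounded number of the $U_j$, so
$$
\Big\|S_\varepsilon\sum_jh_j\Big\|_q^q\lesssim\sum_j\varepsilon^d\langle h_j\rangle_{p,U_j}^q.
$$
Also, $|B(z,\varepsilon)\cap U_j|\gtrsim\varepsilon^d$ for $z\in U_j$, so that $\langle\nabla u\rangle_{p,U_j}\lesssim\langle S_\varepsilon\nabla u\rangle_{q,U_j}$. Lemma 2.2, (5.3) and (4.3) now give
$$
\|S_\varepsilon\nabla u\|_q\le C\delta\|S_\varepsilon\nabla u\|_q+C_\delta\big(\|f\|_q+\|k\|_q+\Theta_p\mathfrak m\big).
$$
The left side is finite, because $S_\varepsilon\nabla u$ is bounded and has compact support. This proves (2.10). ∎

## 7 Lower bounds for $A_q$ and $B_q$

In this section we prove the lower bounds in (2.3). No regularity of the holes is needed. Let $s$ be the exponent conjugate to $q/(p-1)$.

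Given a Lipschitz function $\varphi$ vanishing outside $\Omega$, let $u$ solve (1.1) with $f=\nabla\varphi$ and $F=0$. Put
$$
\psi=\varphi-u,\qquad E=\int\mathcal E(\nabla\varphi,\nabla u).
$$
Testing with $u$ gives $\|\nabla u\|_p\le\|\nabla\varphi\|_p$. If $\theta$ is Lipschitz and $\theta\varphi=\varphi$ on the holes, then $\psi-\theta\varphi\in W_0^{1,p}(D)$. Therefore
$$
E=\int\big(a(\nabla\varphi)-a(\nabla u)\big)\cdot\nabla(\theta\varphi)\lesssim\big(\|\nabla u\|_q+\|\nabla\varphi\|_q\big)^{p-1}\|\nabla(\theta\varphi)\|_s.\tag{7.1}
$$
A lower bound for $E$ thus gives a lower bound for $\|\nabla u\|_q$.

Fix a radial function $\varphi_0\ge0$, supported in $B(0,1)$ and equal to $1$ on $B(0,3/4)$, such that $a(\nabla\varphi_0)$ is smooth. For instance, take $\varphi_0'=-b^{1/(p-1)}$ with a suitably normalized nonnegative $b\in C_0^\infty((3/4,1))$. Let
$$
\varphi_{x_0,R}(x)=\varphi_0\big((x-x_0)/R\big).
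$$

Fix a ball $B(x_\Omega,R_\Omega)\subset\Omega$ with $R_\Omega\le1$. Define $\varphi^*=\varphi_{x_\Omega,R_\Omega}$ if $4(\kappa+1)\varepsilon\le R_\Omega$, and $\varphi^*=\varphi_{y_1,\varepsilon}$ otherwise. In both cases the radius used is at least $\varepsilon$ and is comparable to $1$. By the covering assumption, $\varphi^*=1$ on a union $V$ of balls $B(y_j,3\varepsilon/4)$ with $|V|\gtrsim1$.

**Lemma 7.1.** *There is a ball $B(x_0,R)\subset\Omega$, with $R\ge\varepsilon$ and $R\approx\bar\sigma$, such that $E\gtrsim\sigma^{-p}R^d$ for $\varphi=\varphi_{x_0,R}$.*

*Proof.* Let $K\ge1$ be a large constant, to be fixed in the first case.

***Case 1:*** $K\sigma\le R_\Omega$. Take $x_0=x_\Omega$ and $R=K\sigma$. By Lemma 2.1,
$$
\|u\|_p\le C\sigma\|\nabla\varphi\|_p\le CK^{-1}R^{d/p}.
$$
On the other hand, the distance from $\varphi$ to the constants in $L^p(B(x_0,R))$ is $cR^{d/p}$. For large $K$, the distance from $\psi$ to the constants is therefore at least $\frac c2R^{d/p}$. Poincaré's inequality gives
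$$
\|\nabla\psi\|_p^p\gtrsim R^{d-p}\approx\|\nabla\varphi\|_p^p.
$$
By (2.4) with $\delta$ small, $E\gtrsim R^{d-p}\approx\sigma^{-p}R^d$.

***Case 2:*** $K\sigma>R_\Omega$. Take $\varphi=\varphi^*$. By Poincaré's inequality in $\Omega$ and (2.4),
$$
\|\psi\|_p^p\le C\delta+C_\delta E.
$$
Hence either $E\gtrsim1\gtrsim\sigma^{-p}$, or $\|\psi\|_p\le\frac12|V|^{1/p}$. In the second event, $\|u\|_{L^p(V)}\ge\frac12|V|^{1/p}$. Since $\nabla\varphi=0$ on $V$, Lemma 2.1 then gives
$$
E\ge\int_V|\nabla u|^p\gtrsim\sigma^{-p}.\qquad∎
$$

**Theorem 7.2.** *We have $A_q\gtrsim1+\bar\sigma\Theta_q$ and $B_q\gtrsim\bar\sigma^{\frac1{p-1}}(1+\bar\sigma\Theta_q)$.*

*Proof.* Taking $f=\nabla w$ with $w\in C_0^\infty(D)$ shows that $A_q\ge1$.

Next, let $u$ solve (1.1) with $f=0$ and $F=1$. Test with $w=\varphi^*(1-\sum_j\zeta_j)$, where $\zeta_j$ is as in Section 3. We have $\int w\gtrsim1$, because $\rho_*\le\varepsilon/2$, and $\|\nabla w\|_p\lesssim1/\bar\sigma$ by (3.2). Thus $\|\nabla u\|_p^{p-1}\gtrsim\bar\sigma$, and so
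$$
B_q\gtrsim\bar\sigma^{\frac1{p-1}}.\tag{7.2}
$$

Now take $\varphi$ from Lemma 7.1, with its corresponding solution $u$. Let $\theta=\sum_j\theta_j$, where $\theta_j=0$ outside $U_j$ and
$$
\theta_j(x)=I_q^{-1}\int_{\max(\eta,\,|x-y_j|/\varepsilon)}^1\tau^{-\frac{d-1}{s-1}}\,d\tau\qquad\text{for }x\in U_j.
$$
Since $\frac1{s-1}=\frac q{p-1}-1$, we have $\theta_j=1$ on $T_j$ and
$$
\int|\nabla\theta_j|^s=C\varepsilon^{d-s}I_q^{1-s}.
$$
Moreover, $\|\theta_j\nabla\varphi\|_s\lesssim(\varepsilon/R)\|\nabla\theta_j\|_s$ by Poincaré's inequality. At most $C(R/\varepsilon)^d$ of the balls $U_j$ meet the support of $\varphi$. Hence
$$
\|\nabla(\theta\varphi)\|_s\lesssim R^{d/s}\varepsilon^{-1}I_q^{-\frac{p-1}q}.
$$
Inserting this and Lemma 7.1 in (7.1), we obtain
$$
R^{d/q}\Theta_q\lesssim\|\nabla u\|_q+R^{\frac dq-1}.\tag{7.3}
$$

Since $\|\nabla u\|_q\lesssim A_qR^{\frac dq-1}$ and $R\approx\bar\sigma$, this gives $\bar\sigma\Theta_q\lesssim A_q+1\le2A_q$.

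The same function $u$ solves (1.1) with $f=0$ and $F=-\operatorname{div}a(\nabla\varphi)$, for which $|F|\lesssim R^{-p}1_{B(x_0,R)}$. Thus $\|\nabla u\|_q\lesssim B_qR^{\frac dq-p'}$, and (7.3) gives
$$
\bar\sigma^{p'}\Theta_q\lesssim B_q+\bar\sigma^{\frac1{p-1}}.
$$
Together with (7.2), this proves the theorem. ∎

When $q=d$, a single hole produces an additional term.

**Theorem 7.3.** *If $p<q=d$, then $A_d\gtrsim|\ln\eta|^{1-\frac1d}$.*

*Proof.* Let $y=y_1$, $B=B(y,2r)$ and $L=\ln\frac1{2\eta}\approx|\ln\eta|$. Take
$$
\varphi(x)=\min\Big\{L,\ \ln_+\frac\varepsilon{|x-y|}\Big\}.
$$
Then $\varphi=L$ on $B$ and $\|\nabla\varphi\|_d\approx L^{1/d}$. Let $\rho'\to\infty$ in (2.5), and use (2.4), Hölder's inequality and $p<d$. This gives
$$
|(\psi)_B|\le C\int|\nabla\psi|(r+|x-y|)^{1-d}\,dx\le C\delta^{1/p}L+C_\delta E^{1/p}r^{1-\frac dp}.
$$
Choose $\delta$ so that the first term on the right is at most $L/4$. Then either $E\gtrsim L^pr^{d-p}$ or $(u)_B\ge L/2$. In the second event, Poincaré's inequality and the vanishing of $u$ on $B(y,c_0r)$ give
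$$
E\ge\int_B|\nabla u|^p\gtrsim L^pr^{d-p}.
$$
So this bound for $E$ holds in both events.

Apply (7.1) with $\theta=\chi_1$. Since $d/s=d-p+1$, we have $\|\nabla(\theta\varphi)\|_s\lesssim Lr^{d-p}$. It follows that
$$
L\lesssim\|\nabla u\|_d+\|\nabla\varphi\|_d\lesssim(A_d+1)L^{1/d}.
$$
As $A_d\ge1$, the theorem follows. ∎

*Proof of Theorems 1.1–1.3.* The upper bounds in (2.3) are in Theorem 2.5, and the lower bound for $B_q$ is in Theorem 7.2.

For $q\ne d$, we have $(\bar\sigma+\sigma_q)\Theta_q\lesssim1+\bar\sigma\Theta_q$, so the lower bound for $A_q$ is also in Theorem 7.2. For $q=d$, we have $\sigma_d\Theta_d\approx|\ln\eta|^{1-1/d}$, and the lower bound follows from Theorems 7.2 and 7.3. ∎
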